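\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BN}{\mathbb{B}^N}
\newcommand{\PP}{\mathbb{P}_{\gamma}^N}
\newcommand{\PT}{\widetilde{\mathbb{P}}^N}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{A Short Proof of the Large Deviation Principle for the Winding Number of the Symmetric Simple Exclusion Process}
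\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qi \cite{Qi26} recently obtained upper and lower large deviation bounds, at speed $N^2/\log N$, for the winding number of the symmetric simple exclusion process in a disk. We give a short, self-contained proof of both bounds. The proof also shows that the upper bound is sharp at every density, which yields a full large deviation principle. The upper bound comes from one eigenvalue estimate. The lower bound comes from a rotating dynamics for which a prescribed radial product measure is exactly stationary.
\end{abstract}

\tableofcontents

\section{Introduction}

In two dimensions and under diffusive scaling, a macroscopic fluctuation of the density or of the current of the symmetric simple exclusion process (SSEP) has probability exponentially small in $N^2$ \cite{KOV89,BDG07}. When the current is tested against a singular vector field, a fluctuation can be produced on small scales at a lower cost. This paper concerns the basic example, the circulation of the current around a point. We do two things.
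\begin{itemize}
\item We reprove the main theorem of \cite{Qi26}, using only calculus and standard formulas for finite Markov chains.
\item By the same argument we close the gap between the two bounds of that theorem.
\end{itemize}

We measure distances in lattice units.

\begin{definition}
Let $\BN:=\{x\in\mathbb{Z}^2:|x|\leq N\}$. A \underline{bond} is a pair $b=(x,y)$ of sites of $\BN$ with $y-x\in\{(1,0),(0,1)\}$. In a formula involving $b$, the letters $x,y$ always denote its endpoints. For $\eta\in\{0,1\}^{\BN}$, let $\eta^b$ be obtained by exchanging $\eta_x$ and $\eta_y$, and put $\xi_b(\eta):=\eta_x-\eta_y$. The \underline{generator of the SSEP} is
\begin{equation*}
L^Nf(\eta)=\frac{N^2}{2}\sum_b\big(f(\eta^b)-f(\eta)\big).
\end{equation*}
Fix $\gamma\in(0,1)$ and $T>0$. We write $\PP$ for the law of this process on $[0,T]$, started from the Bernoulli product measure $\mu_\gamma$ of density $\gamma$.
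\end{definition}

\subsection{Motivation: Vortices and Logarithmic Speeds}

Bodineau, Derrida and Lebowitz \cite{BDL08} studied the current through a slit. They observed that its fluctuations are dominated by vortices at the two tips. A vortex spread over all radii between $1$ and $N$ has a cost smaller than the hydrodynamic one by a factor $\log N$. They confirmed the logarithm by an exact computation of the variance.

The same logarithmic correction appears in the large deviations of the occupation time of a site, established by Chang, Landim and Lee \cite{CLL04,LCL17}. There the relevant density profiles are functions of $\log|x|/\log N$. For a vortex the two mechanisms interact: moving the density towards $\frac12$ near the core raises the mobility $\sigma(\rho):=\rho(1-\rho)$ and makes the rotation cheaper.

\subsection{The Winding Number}

Qi \cite{Qi26} isolated a single vortex through the following observable.

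\begin{definition}
Let $\cV(z):=(-z_2,z_1)/|z|^2$, with $\cV(0):=0$, and let $V_b:=\cV(x)\cdot(y-x)$. Let $K_b$ be the number of jumps from $x$ to $y$ during $[0,T]$, minus the number of jumps from $y$ to $x$. The \underline{winding number} is
\begin{equation*}
W^N:=\frac{1}{N^2}\sum_bV_bK_b.
\end{equation*}
\end{definition}

Since $\cV$ is homogeneous of degree $-1$, this is exactly the quantity $\langle\mathcal{Q}_T^N,\cV\rangle$ of \cite{Qi26}. Any other fixed value of $\cV(0)$ leaves the proofs unchanged.

The main result of \cite{Qi26}, Theorem 2.4 there, bounds $\PP[W^N\geq JT]$ from above and below at speed $N^2/\log N$. The two rates agree for $\gamma=\frac12$, and to leading order as $J\to\infty$. Its upper bound uses a multi-scale replacement lemma, a discrete Helmholtz decomposition, and a covering and minimax argument. Its lower bound uses Yau's relative entropy method and the averaging technique of Jara and Menezes \cite{JM18}. We know of no other proof. None of these tools is needed below.

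\textit{Organization of the paper.} Section \ref{sec:main} contains the results, the elementary properties of the rate function, and the strategy. Section \ref{sec:bond} proves an estimate on a single bond, from which Section \ref{sec:upper} derives the upper bound. Section \ref{sec:lower} constructs the rotating dynamics and proves the lower bound, using two computations carried out in Sections \ref{sec:entropy} and \ref{sec:concentration}. Appendix \ref{app} states the standard formulas that we use.

\section{Main Results}\label{sec:main}

We write $\ell:=\log N$, and $m[f]$ for the expectation of $f$ under a measure $m$. Constants, including those in $O(\cdot)$, may depend on the fixed parameters and profiles. They never depend on $N$, on a site or bond, or on a configuration. Throughout, $N$ is large.

A site $x$, and each of the two bonds $(x,y)$, is said to be in the \underline{bulk} if $3\leq|x|\leq N-4$. With $w_b:=(1+|x|)^{-1}$ we have
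\begin{equation}\label{eq:weights}
|V_b|\leq Cw_b,\qquad \sum_bw_b^2=O(\ell),\qquad \sum_bw_b^3=O(1),\qquad \sum_{b\notin\text{bulk}}w_b^2=O(1).
\end{equation}

\subsection{Statement of Main Results}

\begin{definition}
Let $\cU$ be the set of Lipschitz functions $u:[0,1]\to(0,1)$ with $u(0)=\gamma$. Put
\begin{equation}\label{eq:SG}
\cS(u):=2\pi\int_0^1\sigma(u)\,ds,\qquad \cG(u):=\frac{\pi}{4}\int_0^1\frac{(u')^2}{\sigma(u)}\,ds.
\end{equation}
The \underline{rate function} is
\begin{equation}\label{eq:F}
F(J):=\inf_{u\in\cU}\Big\{\frac{J^2}{2\cS(u)}+\cG(u)\Big\},\qquad J\in\R.
\end{equation}
\end{definition}

Approximating $u'$ in $L^2$ shows that the infimum may be restricted to smooth $u$. We next recall the two rates of \cite{Qi26}.

\begin{definition}\label{def:Qi}
Let $B_1$ be the closed unit disk, and let $\cA_M:=\{M^{-1}\leq|z|\leq1\}$ for $M>1$. A pair $(\rho,q)$ is \underline{$(M,J)$-admissible} if $\rho\in C^1(B_1;(0,1))$, $\rho=\gamma$ on $\partial B_1$, and $q$ is a vector field with $\int_{\cA_M}q\cdot\cV\,dz=J$. Its cost is
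\begin{equation*}
\mathcal{C}^M(\rho,q):=\log M\int_{\cA_M}\Big(\frac{|q|^2}{2\sigma(\rho)}+\frac{|\nabla\rho|^2}{8\sigma(\rho)}\Big)dz.
\end{equation*}
The rate $F^{\uparrow}(J)$ is the infimum of $\mathcal{C}^e$ over $(e,J)$-admissible pairs. The rate $F^{\downarrow}(J)$ is the limit of $\mathcal{C}^N$ along the $(N,J)$-admissible pairs
\begin{equation*}
\rho(z)=\frac12+\Big(\gamma-\frac12\Big)\Big(1+\frac{\log|z|}{\alpha\log N}\Big)_+^3+\varphi^N(|z|),\qquad q=\frac{J\,\cV}{2\pi\log N},\qquad \alpha=\frac{1}{10(1+|J|)}.
\end{equation*}
Here $\varphi^N$ is a correction supported in $[\frac12,1]$, with $C^2$ norm $O(1/\ell)$, which makes $\rho=\gamma$ near $\partial B_1$.
\end{definition}

\begin{theorem}\label{th:main}
\textup{\textbf{[Large Deviation Principle for the Winding Number]}} Let $\gamma\in(0,1)$ and $T>0$. Under $\PP$, the variables $W^N/T$ satisfy a large deviation principle on $\R$ with speed $N^2/\log N$ and good rate function $TF$. For every $J>0$,
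\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac{\log N}{N^2}\log\PP\big[W^N\geq JT\big]=-TF(J),\qquad\text{and}\qquad F(J)=F^{\uparrow}(J)\leq F^{\downarrow}(J).
\end{equation}
\end{theorem}

The theorem of \cite{Qi26} states that the upper limit of the sequence in \eqref{eq:main} is at most $-TF^{\uparrow}(J)$, and that its lower limit is at least $-TF^{\downarrow}(J)$. Both statements are contained in \eqref{eq:main}. The upper bound is described as optimal in \cite{Qi26}, but for fixed $J$ a matching lower bound is proved there only when $\gamma=\frac12$.

The two corollaries of \cite{Qi26} also follow. Indeed $\sup_{\cU}\cS=\pi/2$, and for $\gamma=\frac12$ the supremum is attained by the constant profile, which has $\cG=0$. Hence \eqref{eq:F} gives the following.

\begin{corollary}
If $\gamma=\frac12$, then $F(J)=J^2/\pi$. For every $\gamma\in(0,1)$, we have $F(J)/J^2\to1/\pi$ as $J\to\infty$.
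\end{corollary}

\subsection{Reduction of the Costs to Radial Profiles}

The reduction below is the one made in \cite[Lemma 2.8 and Appendix B.2]{Qi26}. We prove it in the form that we need. For $\eps\geq0$ let $\sigma_\eps:=\sigma+\eps$, and define $\cS_\eps,\cG_\eps$ by \eqref{eq:SG} with $\sigma_\eps$ in place of $\sigma$.

\begin{lemma}\label{lem:radial}
Let $R>0$, $M>1$ and $\cA:=\{R/M\leq|z|\leq R\}$. Let $\rho:\cA\to[0,1]$ be Lipschitz, with $\sigma_\eps(\rho)>0$. For $s\in[0,1]$, let $v(s)$ be the mean of $\rho$ on the circle of radius $RM^{-s}$. Then
\begin{equation*}
\int_{\cA}\frac{\sigma_\eps(\rho)}{|z|^2}\,dz\leq\cS_\eps(v)\log M,\qquad \frac18\int_{\cA}\frac{|\nabla\rho|^2}{\sigma_\eps(\rho)}\,dz\geq\frac{\cG_\eps(v)}{\log M},
\end{equation*}
with equality in both when $\rho$ is radial.
\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle_s$ for the mean on that circle, so that $\int_{\cA}f\,|z|^{-2}dz=2\pi\log M\int_0^1\langle f\rangle_s\,ds$. By concavity $\langle\sigma_\eps(\rho)\rangle_s\leq\sigma_\eps(v(s))$, which gives the first inequality. For almost every $s$ we have $v'(s)=-\log M\,\langle z\cdot\nabla\rho\rangle_s$. By Cauchy--Schwarz,
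\begin{equation*}
v'(s)^2\leq(\log M)^2\Big\langle\frac{|z|^2|\nabla\rho|^2}{\sigma_\eps(\rho)}\Big\rangle_s\,\sigma_\eps(v(s)),
\end{equation*}
which gives the second. For radial $\rho$ each step is an equality.
\end{proof}

\begin{lemma}\label{lem:rate}
We have $F=F^{\uparrow}\leq F^{\downarrow}$. The function $F$ is finite, even and convex, with $F(0)=0$ and $F(J)\geq J^2/\pi$. Its Legendre transform is
\begin{equation}\label{eq:Lambda}
\Lambda(\lambda):=\sup_{J\in\R}\{\lambda J-F(J)\}=\sup_{u\in\cU}\Big\{\frac{\lambda^2}{2}\cS(u)-\cG(u)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
For an $(M,J)$-admissible pair, Cauchy--Schwarz gives
\begin{equation*}
J^2\leq\int_{\cA_M}\frac{|q|^2}{\sigma(\rho)}\,dz\int_{\cA_M}\frac{\sigma(\rho)}{|z|^2}\,dz.
\end{equation*}
So $\mathcal{C}^M(\rho,q)\geq J^2/(2\cS(v))+\cG(v)\geq F(J)$ by Lemma \ref{lem:radial}. The first of these inequalities is an equality when $\rho$ is radial and $q$ is a constant multiple of $\sigma(\rho)\cV$. Every smooth $v\in\cU$ arises from such a pair. Hence $\inf\mathcal{C}^M=F(J)$ for every $M>1$, which proves the first claim.

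The map $(J,S)\mapsto J^2/S$ is convex for $S>0$ and nonincreasing in $S$, and $\sigma$ is concave. Therefore the expression minimized in \eqref{eq:F} is jointly convex in $(J,u)$, and $F$ is convex. The choice $u\equiv\gamma$ and the bound $\cS\leq\pi/2$ give $J^2/\pi\leq F(J)\leq J^2/(4\pi\sigma(\gamma))$. Finally, \eqref{eq:Lambda} follows by maximizing first over $J$ and then over $u$.
\end{proof}

\subsection{Proof Strategy: One Eigenvalue and One Stationary Dynamics}

\underline{\textit{Upper bound via an eigenvalue:}}

\smallskip
By the Feynman--Kac formula, an exponential moment of $W^N$ is bounded through the top eigenvalue of a symmetric matrix. The Dirichlet form of the eigenvector, \emph{summed over all bonds of the disk}, is only $O(1/\ell)$. The probability measure defined by the square of the eigenvector is therefore almost invariant under every local permutation, uniformly in the location. So there is no need to separate scales, and the next lemma bounds the eigenvalue by a functional of the one-site marginals.

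\begin{lemma}\label{lem:bond}
\textup{\textbf{[Single-bond estimate]}} Let $\psi:\{0,1\}^{\BN}\to\R$ be such that $m:=\psi^2$ is a probability measure. Put
\begin{equation*}
\rho_x:=m[\eta_x],\qquad p_b:=m[\xi_b^2],\qquad D_b:=\frac12\sum_\eta\big(\psi(\eta^b)-\psi(\eta)\big)^2,\qquad D:=\sum_bD_b.
\end{equation*}
For every bond $b$ and every integer $2\leq n\leq|\BN|$,
\begin{equation}\label{eq:bond}
(\rho_x-\rho_y)^2\leq2p_bD_b,\qquad p_b\leq2\sigma(\rho_x)+\frac1n+C_n\sqrt{D},
\end{equation}
where $C_n$ depends only on $n$.
\end{lemma}

The first inequality is the usual energy estimate. The second is a one-sided form of the one-block estimate of \cite{GPV88}. A related one-sided use of the concavity of $\sigma$ appears in \cite{LCL17}, and $\cG$ is the energy functional of \cite{CLL04,LCL17}.

\medskip
\noindent\underline{\textit{Lower bound via exact stationarity:}}

\smallskip
In \cite{Qi26} the SSEP is tilted by an external field, and the main work is to show that the law of the tilted process stays close to a product measure. We instead choose the rates so that the product measure is exactly stationary. The rotation is a superposition of circulations along lattice circles. The density is so nearly constant along each circle that flattening it there changes the probability of every configuration by a factor $1+O(1/\ell)$. Inserting this factor in each circulation gives exact stationarity, and does not affect the leading order of the cost. What remains are first and second moments under a product measure.

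Building non-reversible lattice gases with a given invariant measure from cycles is an idea developed by De Carlo and Gabrielli \cite{DCG17}, who use lattice faces in their two-dimensional construction. The entropy cost of a stationary flow is the rate function of \cite{BFG15}. Our circulations add up to a discrete skew gradient of $\log|x|$, as does the current used in \cite[Section 6.2]{Qi26}. To control the winding number we use the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ88}.

\section{Proof of the Single-bond Lemma \ref{lem:bond}}\label{sec:bond}

Write $\psi^b(\eta):=\psi(\eta^b)$. The exchange $\eta\mapsto\eta^b$ reverses the sign of $\xi_b$, so
\begin{equation*}
\rho_x-\rho_y=\frac12\sum_\eta\xi_b\,(\psi-\psi^b)(\psi+\psi^b).
\end{equation*}
Since $\sum_\eta\xi_b^2(\psi+\psi^b)^2\leq4p_b$, Cauchy--Schwarz gives the first inequality in \eqref{eq:bond}.

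Cauchy--Schwarz also gives $\sum_\eta|\psi^2-(\psi^{b'})^2|\leq2\sqrt{2D}$ for every bond $b'$. The graph $\BN$ is connected, so there is a connected set $\Gamma\subset\BN$ of $n$ sites containing $x$ and $y$. Exchanges across bonds of $\Gamma$ generate all permutations of $\Gamma$, so each permutation is a product of at most $n!$ of them. By the triangle inequality, it changes $m$ by $O_n(\sqrt D)$ in total variation. Consequently, for distinct $z,z'\in\Gamma$,
\begin{equation*}
m[\eta_z]=\rho_x+O_n(\sqrt D),\qquad m\big[(\eta_z-\eta_{z'})^2\big]=p_b+O_n(\sqrt D).
\end{equation*}
Let $\bar\eta$ be the average of $\eta$ over $\Gamma$. Then $n^{-2}\sum_{z,z'\in\Gamma}(\eta_z-\eta_{z'})^2=2\sigma(\bar\eta)$. Taking expectations and using the concavity of $\sigma$, we get
\begin{equation*}
\Big(1-\frac1n\Big)p_b\leq2\sigma\big(m[\bar\eta]\big)+O_n(\sqrt D)=2\sigma(\rho_x)+O_n(\sqrt D).
\end{equation*}
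As $p_b\leq1$, the second inequality follows. \qed

\section{Large Deviation Upper Bound via an Eigenvalue Estimate}\label{sec:upper}

Let $\mathbb{E}_k$ denote expectation for the SSEP started from the uniform measure on the set $\Omega_k$ of configurations with $k$ particles. This is $\PP$ conditioned on the number of particles.

\begin{proposition}\label{prop:moment}
Let $\lambda\in\R$, and let $k=k_N$ satisfy $k/|\BN|\to\gamma$. Then
\begin{equation*}
\limsup_{N\to\infty}\frac{\ell}{N^2}\log\mathbb{E}_k\Big[\exp\Big(\frac{N^2}{\ell}\lambda W^N\Big)\Big]\leq T\Lambda(\lambda).
\end{equation*}
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$ and set $\eps:=\delta\sigma(\gamma)$.

\step{Step 1: Reduction to a quadratic form.}
Put $\theta_b:=\lambda V_b/\ell$, so that the exponent equals $\sum_b\theta_bK_b$. On functions on $\Omega_k$, with the inner product of the counting measure, define
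\begin{equation}\label{eq:tilted}
L_\theta f(\eta):=\frac12\sum_b\Big(e^{\theta_b\xi_b(\eta)}f(\eta^b)-f(\eta)\Big),\qquad \kappa:=\max_{\|\psi\|=1}\langle\psi,L_\theta\psi\rangle.
\end{equation}
We have $\frac{d}{dt}\|e^{tL_\theta}1\|^2\leq2\kappa\|e^{tL_\theta}1\|^2$. So the Feynman--Kac formula \eqref{eq:FK} gives
\begin{equation*}
\mathbb{E}_k\Big[e^{\sum_b\theta_bK_b}\Big]=\frac{\langle1,e^{TN^2L_\theta}1\rangle}{|\Omega_k|}\leq e^{TN^2\kappa}.
\end{equation*}
It remains to show that $\limsup\ell\kappa\leq\Lambda(\lambda)$.

Let $\psi$ be a maximizer in \eqref{eq:tilted}, extended by zero outside $\Omega_k$, and use the notation of Lemma \ref{lem:bond}. Symmetrizing under $\eta\mapsto\eta^b$,
\begin{equation*}
\sum_\eta e^{\theta_b\xi_b}\psi\psi^b=\sum_\eta\psi\psi^b+(\cosh\theta_b-1)\sum_\eta\xi_b^2\psi\psi^b\leq1-D_b+(\cosh\theta_b-1)p_b.
\end{equation*}
The equality here, applied to a constant function, also shows that $\kappa\geq0$. By \eqref{eq:weights}, therefore,
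\begin{equation}\label{eq:kappa}
0\leq\kappa\leq\frac{\lambda^2}{4\ell^2}\sum_bV_b^2p_b-\frac D2+O(\ell^{-4}),\qquad\text{and in particular}\quad D=O(1/\ell).
\end{equation}

\step{Step 2: Interpolation of the marginals.}
The unit squares with all four corners in $\BN$ cover the disk of radius $R:=N-2$. Cut each of them along the diagonal of direction $(1,1)$, and extend $x\mapsto\rho_x$ affinely to each triangle. By the first inequality in \eqref{eq:bond}, $\rho$ oscillates by $O(\sqrt D)=o(1)$ on each square. Apply the second inequality with a fixed $n\geq1/\eps$. For large $N$, whenever $b$ is a side of a square containing the point $z$, we obtain
\begin{equation}\label{eq:pointwise}
p_b\leq2\sigma_\eps(\rho(z)),\qquad\text{and hence}\qquad \frac{(\rho_x-\rho_y)^2}{\sigma_\eps(\rho(z))}\leq4D_b.
\end{equation}
On a triangle, $|\nabla\rho|^2$ is the sum of $(\rho_x-\rho_y)^2$ over its two legs. Each triangle has area $\frac12$, and each bond is a leg of at most two triangles. Thus
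\begin{equation}\label{eq:energy}
\int_{|z|\leq R}\frac{|\nabla\rho|^2}{\sigma_\eps(\rho)}\,dz\leq4D.
\end{equation}
Let $\cA:=\{R/N\leq|z|\leq R\}$. For a bulk site $x$, the square $x+[0,1]^2$ lies in $\cA$. The sum of $V_b^2$ over the two bonds starting at $x$ is $|x|^{-2}$, which equals $|z|^{-2}+O(|x|^{-3})$ on this square. So \eqref{eq:pointwise} and \eqref{eq:weights} give
\begin{equation}\label{eq:potential}
\sum_bV_b^2p_b\leq2\int_{\cA}\frac{\sigma_\eps(\rho)}{|z|^2}\,dz+O(1).
\end{equation}
Let $v(s)$ be the mean of $\rho$ on the circle of radius $RN^{-s}$. Insert \eqref{eq:energy} and \eqref{eq:potential} in \eqref{eq:kappa}, and apply Lemma \ref{lem:radial} with $M=N$:
\begin{equation}\label{eq:kappa2}
\ell\kappa\leq\frac{\lambda^2}{2}\cS_\eps(v)-\cG_\eps(v)+O(1/\ell).
\end{equation}

\step{Step 3: The boundary value.}
The divergence theorem for the field $z\rho(z)$ reads
\begin{equation*}
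v(0)=\frac{1}{\pi R^2}\int_{|z|\leq R}\rho\,dz+\frac{1}{2\pi R^2}\int_{|z|\leq R}z\cdot\nabla\rho\,dz.
\end{equation*}
The first integral is $\sum_x\rho_x+O(N)=k+O(N)$, because the interpolation of the indicator of an interior site has integral $1$. The last term is $O(\sqrt D)$ by Cauchy--Schwarz and \eqref{eq:energy}. Hence $v(0)\to\gamma$.

\step{Step 4: Comparison with a profile in $\cU$.}
Let $u:=(1-\delta)v+\delta\beta$, where the constant $\beta$ is chosen so that $u(0)=\gamma$. By Step 3, $\beta\to\gamma$. So for large $N$ we have $u\in\cU$ and $\sigma(\beta)\geq(1-\delta)\sigma(\gamma)$. By concavity,
\begin{equation*}
\sigma(u)\geq(1-\delta)\sigma(v)+\delta\sigma(\beta)\geq(1-\delta)\sigma_\eps(v).
\end{equation*}
Since $u'=(1-\delta)v'$, it follows that $\cS(u)\geq(1-\delta)\cS_\eps(v)$ and $\cG(u)\leq(1-\delta)\cG_\eps(v)$. Now \eqref{eq:kappa2} and \eqref{eq:Lambda} give $\ell\kappa\leq\Lambda(\lambda)/(1-\delta)+O(1/\ell)$. Let $N\to\infty$ and then $\delta\to0$.
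\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}]
Let $J>0$, and let $\lambda$ be a subgradient of $F$ at $J$. By Lemma \ref{lem:rate}, $\lambda\geq0$ and $\lambda J-\Lambda(\lambda)=F(J)$. Hoeffding's inequality for the binomial number of particles, and Markov's inequality, give
\begin{equation*}
\PP\big[W^N\geq JT\big]\leq2e^{-2|\BN|/\sqrt\ell}+e^{-\lambda JTN^2/\ell}\max_k\mathbb{E}_k\Big[\exp\Big(\frac{N^2}{\ell}\lambda W^N\Big)\Big],
\end{equation*}
where the maximum is over $k$ with $\big|k/|\BN|-\gamma\big|\leq\ell^{-1/4}$. The first term is negligible at speed $N^2/\ell$. Proposition \ref{prop:moment}, applied to a maximizing $k$, yields
\begin{equation*}
\limsup_{N\to\infty}\frac{\ell}{N^2}\log\PP\big[W^N\geq JT\big]\leq-TF(J).
\end{equation*}
Replacing $\lambda$ by $-\lambda$ gives the same bound for $\{W^N\leq-JT\}$. Since $F$ vanishes at $0$ and is nondecreasing in $|J|$, these two tail bounds imply the upper bound for every closed set.
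\end{proof}

\section{Large Deviation Lower Bound via a Stationary Vortex}\label{sec:lower}

In Sections \ref{sec:lower}--\ref{sec:concentration} we fix a smooth $u\in\cU$ and $\lambda\in\R$. For $0\leq r\leq N$ and $x\in\BN$, we now put
\begin{equation*}
s(r):=1-\frac{\log\max(r,1)}{\ell},\qquad s_x:=s(|x|),\qquad \rho_x:=u(s_x).
\end{equation*}
Let $\nu$ be the Bernoulli product measure with densities $\rho_x$. These densities lie in a fixed compact subset of $(0,1)$, and $|s'(r)|\leq2/((1+r)\ell)$. In particular
\begin{equation}\label{eq:mobility}
\nu[\xi_b^2]=2\sigma(\rho_x)+O(w_b).
\end{equation}

\subsection{Construction of the Dynamics}

We identify a face of $\mathbb{Z}^2$ with its center. Let $b^{\mathrm{left}}$ and $b^{\mathrm{right}}$ be the faces on the two sides of the oriented bond $b$. For $1\leq r\leq N-1$, define
\begin{equation*}
\omega_r(b):=\mathbf{1}\{|b^{\mathrm{left}}|\leq r\}-\mathbf{1}\{|b^{\mathrm{right}}|\leq r\}.
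\end{equation*}
This is the sum of the counterclockwise unit circulations around the faces with center in the disk of radius $r$. All these faces have their corners in $\BN$. Around each face the differences $\eta_x-\eta_y$ telescope, so
\begin{equation}\label{eq:telescope}
\sum_b\omega_r(b)\,\xi_b(\eta)=0\qquad\text{for every }\eta.
\end{equation}
If $\omega_r(b)\neq0$, then $r$ lies between $|b^{\mathrm{left}}|$ and $|b^{\mathrm{right}}|$. Both endpoints of $b$ then belong to the ring $\{z\in\BN:\big||z|-r\big|\leq1\}$.

Let $\nu_r$ be the product measure obtained from $\nu$ by resetting the density to the constant $u(s(r))$ on this ring. The ring has $O(r)$ sites, and each density changes by $O(1/(r\ell))$. Therefore, uniformly in $r$ and $\eta$,
\begin{equation}\label{eq:flatten}
\frac{\nu_r(\eta)}{\nu(\eta)}=1+O(1/\ell),\qquad\text{and}\qquad \nu_r(\eta^b)=\nu_r(\eta)\quad\text{whenever }\omega_r(b)\neq0.
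\end{equation}

\begin{definition}
For each bond $b$, put
\begin{equation*}
g_b:=\frac12\log\frac{\rho_y(1-\rho_x)}{\rho_x(1-\rho_y)},\qquad a_b(\eta):=\frac{\lambda}{\ell}\int_1^{N-1}\omega_r(b)\,\frac{\nu_r(\eta)}{\nu(\eta)}\,\frac{dr}{r},\qquad c_b^{\pm}:=e^{\xi_bg_b}\pm\xi_ba_b.
\end{equation*}
The \underline{vortex dynamics} are given by the generators
\begin{equation*}
L^{\pm}f(\eta):=\frac{N^2}{2}\sum_bc_b^{\pm}(\eta)\big(f(\eta^b)-f(\eta)\big).
\end{equation*}
We write $\PT$ for the law on $[0,T]$ of the process with generator $L^+$ started from $\nu$.
\end{definition}

The next lemma shows in particular that the rates are positive for large $N$.

\begin{lemma}\label{lem:rates}
For every bond, $|g_b|+|a_b|\leq Cw_b/\ell$. For every bulk bond,
\begin{equation*}
\ell g_b=-\frac{u'(s_x)}{2\sigma(\rho_x)}\,\frac{x\cdot(y-x)}{|x|^2}+O(w_b^2),\qquad \ell a_b=\lambda V_b+O\big(w_b^2+w_b/\ell\big).
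\end{equation*}
\end{lemma}

\begin{proof}
The number $2g_b$ is the increment along $b$ of $z\mapsto\log\frac{u}{1-u}(s(|z|))$. This function is constant for $|z|\leq1$. For $|z|>1$ it has gradient $-\frac{u'}{\sigma(u)}\frac{z}{\ell|z|^2}$ and second derivatives $O(\ell^{-1}|z|^{-2})$. This proves the claims on $g_b$.

The set of $r$ with $\omega_r(b)\neq0$ is an interval of length at most $1$, within distance $1$ of $|x|$. So $\int_1^{N-1}|\omega_r(b)|\,dr/r\leq Cw_b$. For a bulk bond, Taylor's formula gives
\begin{equation*}
\int_1^{N-1}\omega_r(b)\,\frac{dr}{r}=\log|b^{\mathrm{right}}|-\log|b^{\mathrm{left}}|=\frac{x\cdot(b^{\mathrm{right}}-b^{\mathrm{left}})}{|x|^2}+O(w_b^2)=V_b+O(w_b^2).
\end{equation*}
The claims on $a_b$ now follow from \eqref{eq:flatten}.
\end{proof}

\begin{lemma}\label{lem:stationary}
\textup{\textbf{[Exact stationarity]}} The measure $\nu$ is stationary for $L^+$ and for $L^-$. The time reversal of $\PT$ is the process with generator $L^-$ started from $\nu$.
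\end{lemma}

\begin{proof}
The function $\nu(\eta)e^{\xi_b(\eta)g_b}=\sqrt{\nu(\eta)\nu(\eta^b)}$ is invariant under $\eta\mapsto\eta^b$. So is $\nu(\eta)a_b(\eta)$, by \eqref{eq:flatten}, whereas $\xi_b$ changes sign. Moreover $\sum_b\xi_ba_b=0$ by \eqref{eq:telescope}. Hence
\begin{equation*}
\nu(\eta)\,c_b^+(\eta)=\nu(\eta^b)\,c_b^-(\eta^b),\qquad \sum_bc_b^+(\eta)=\sum_bc_b^-(\eta).
\end{equation*}
These two identities say that $L^+$ and $L^-$ are adjoint in $L^2(\nu)$. Thus $\nu[L^{\pm}f]=\nu[fL^{\mp}1]=0$ for every $f$. The time reversal of a stationary finite Markov chain is generated by the adjoint, which gives the last claim.
\end{proof}

\subsection{Proof of the Lower Bound in Theorem \ref{th:main}}

Let $J\in\R$ and $\delta>0$. Take a smooth $u\in\cU$ and choose $\lambda:=J/\cS(u)$. Let $E$ be the event $\{|W^N/T-J|<\delta\}$, and let $H$ denote relative entropy. Propositions \ref{prop:entropy} and \ref{prop:concentration} below show that
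\begin{equation*}
\frac{\ell}{N^2}H\big(\PT\,\big|\,\PP\big)\longrightarrow T\Big(\frac{J^2}{2\cS(u)}+\cG(u)\Big),\qquad \PT[E]\longrightarrow1.
\end{equation*}
Apply the entropy inequality \eqref{eq:entropy_inequality}, and then optimize over $u$:
\begin{equation*}
\liminf_{N\to\infty}\frac{\ell}{N^2}\log\PP[E]\geq-TF(J).
\end{equation*}
This is the lower bound for open sets. Together with Section \ref{sec:upper}, it proves the large deviation principle. By Lemma \ref{lem:rate}, $F$ is continuous, has compact level sets, and is nondecreasing on $[0,\infty)$. So the rate function is good and the limit in \eqref{eq:main} holds. The comparison with $F^{\uparrow}$ and $F^{\downarrow}$ is part of the same lemma. \qed

\section{Computation of the Relative Entropy}\label{sec:entropy}

\begin{proposition}\label{prop:entropy}
We have
\begin{equation*}
H\big(\PT\,\big|\,\PP\big)=\frac{TN^2}{\ell}\Big(\frac{\lambda^2}{2}\cS(u)+\cG(u)\Big)+O\Big(\frac{N^2}{\ell^2}\Big).
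\end{equation*}
\end{proposition}

\begin{proof}
Let $\Phi(c):=c\log c-c+1$. By stationarity and \eqref{eq:path_entropy},
\begin{equation*}
H\big(\PT\,\big|\,\PP\big)=H(\nu\,|\,\mu_\gamma)+\frac{TN^2}{2}\sum_b\nu\big[\Phi(c_b^+)\big].
\end{equation*}

\step{Step 1: The initial cost.}
Since $u(0)=\gamma$, we have $|\rho_x-\gamma|\leq Cs_x$. We use $\log t\leq t-1$, and then $(\log t)^2\leq t$ for $t\geq1$:
\begin{equation*}
H(\nu\,|\,\mu_\gamma)\leq\sum_{x\in\BN}\frac{(\rho_x-\gamma)^2}{\sigma(\gamma)}\leq\frac{C}{\ell^2}\sum_{x\in\BN}\frac{N}{\max(|x|,1)}=O\Big(\frac{N^2}{\ell^2}\Big).
\end{equation*}

\step{Step 2: The dynamical cost.}
By Lemma \ref{lem:rates}, $\ell(c_b^+-1)=O(w_b)$ for every bond. In the bulk,
\begin{equation*}
\ell(c_b^+-1)=\xi_b\,\mathcal{F}_x\cdot(y-x)+O\big(w_b^2+w_b/\ell\big),\qquad \mathcal{F}_x:=\lambda\cV(x)-\frac{u'(s_x)}{2\sigma(\rho_x)}\frac{x}{|x|^2}.
\end{equation*}
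Near $c=1$ we have $\Phi(c)=\frac12(c-1)^2+O(|c-1|^3)$. With \eqref{eq:mobility}, this gives for bulk bonds
\begin{equation*}
\ell^2\,\nu\big[\Phi(c_b^+)\big]=\sigma(\rho_x)\big(\mathcal{F}_x\cdot(y-x)\big)^2+O\big(w_b^3+w_b^2/\ell\big).
\end{equation*}
By \eqref{eq:weights}, the errors and the bonds outside the bulk contribute $O(1)$ in total. The two bonds starting at a bulk site $x$ contribute $\sigma(\rho_x)|\mathcal{F}_x|^2$, and the two terms of $\mathcal{F}_x$ are orthogonal. Hence, by \eqref{eq:lattice_sum},
\begin{align*}
\ell^2\sum_b\nu\big[\Phi(c_b^+)\big]&=\sum_{x\in\text{bulk}}\frac{1}{|x|^2}\Big(\lambda^2\sigma(u(s_x))+\frac{u'(s_x)^2}{4\sigma(u(s_x))}\Big)+O(1)\\
&=\ell\big(\lambda^2\cS(u)+2\cG(u)\big)+O(1).\qedhere
\end{align*}
\end{proof}

\section{Concentration Estimate for the Winding Number}\label{sec:concentration}

\begin{proposition}\label{prop:concentration}
The norm of $W^N-T\lambda\cS(u)$ in $L^2(\PT)$ is $O(1/\ell)$.
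\end{proposition}

\begin{proof}
\textit{Step 1: Forward and backward martingales.}
Define
\begin{equation*}
\mathcal{M}^{\pm}:=\pm W^N-\frac12\int_0^T\sum_bV_b\,(\xi_bc_b^{\pm})(\eta_t)\,dt.
\end{equation*}
By \eqref{eq:martingale} and \eqref{eq:weights}, the second moment of $\mathcal{M}^+$ under $\PT$ is $O(\ell/N^2)$. Reversing time changes the sign of $W^N$ and preserves time integrals. By Lemma \ref{lem:stationary}, the same formula applies to the reversed process with the rates $c_b^-$, and gives the same bound for $\mathcal{M}^-$. When we subtract, the reversible parts $e^{\xi_bg_b}$ of the rates cancel:
\begin{equation}\label{eq:forward_backward}
W^N=\frac{\mathcal{M}^+-\mathcal{M}^-}{2}+\int_0^TX(\eta_t)\,dt,\qquad X:=\frac12\sum_bV_b\,\xi_b^2\,a_b.
\end{equation}

\step{Step 2: A static estimate.}
By Lemma \ref{lem:rates} and \eqref{eq:weights}, uniformly in $\eta$,
\begin{equation*}
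X=\frac{\lambda}{2\ell}\sum_bV_b^2\xi_b^2+O(1/\ell).
\end{equation*}
Under $\nu$, the sum has mean $2\ell\cS(u)+O(1)$, by \eqref{eq:mobility} and \eqref{eq:lattice_sum}. Its variance is at most $C\sum_bV_b^4=O(1)$, because $\xi_b$ and $\xi_{b'}$ are independent unless $b$ and $b'$ share an endpoint. So $X-\lambda\cS(u)$ has norm $O(1/\ell)$ in $L^2(\nu)$. Each $\eta_t$ has law $\nu$, so \eqref{eq:forward_backward} and the triangle inequality complete the proof.
\end{proof}

\appendix

\section{Standard Formulas}\label{app}

\subsection{A Lattice Sum}

For a Lipschitz function $h$ on $[0,1]$,
\begin{equation}\label{eq:lattice_sum}
\sum_{x\in\text{bulk}}\frac{h(s_x)}{|x|^2}=\int_{1\leq|z|\leq N}\frac{h(s(|z|))}{|z|^2}\,dz+O(1)=2\pi\ell\int_0^1h(s)\,ds+O(1).
\end{equation}
Indeed, each summand differs by $O(|x|^{-3})$ from the integral over $x+[0,1]^2$. The rest of the annulus lies within bounded distance of its two boundary circles, and contributes $O(1)$.

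\subsection{Finite Markov Chains}

The following facts are classical; see \cite[Appendix 1]{KL99} for background. Recall that a transition $\eta\to\eta^b$ changes $K_b$ by $\xi_b(\eta)$.

For the SSEP started from $\eta$, and $L_\theta$ as in \eqref{eq:tilted}, the Feynman--Kac formula is
\begin{equation}\label{eq:FK}
\mathbb{E}_\eta\Big[e^{\sum_b\theta_bK_b}\Big]=\big(e^{TN^2L_\theta}1\big)(\eta).
\end{equation}
Both sides equal $1$ at $T=0$ and solve the backward equation $\partial_Tf=N^2L_\theta f$.

Now let $\mathbb{Q}$ be the law on $[0,T]$ of a chain with positive exchange rates $\frac{N^2}{2}c_b(\eta)$, where $c_b=1$ when $\xi_b=0$. Suppose that it starts from a stationary measure $\nu$. The compensated jump counts are orthogonal martingales, so
\begin{equation}\label{eq:martingale}
\mathbb{E}_{\mathbb{Q}}\bigg[\Big(W^N-\frac12\int_0^T\sum_bV_b\,(\xi_bc_b)(\eta_t)\,dt\Big)^2\bigg]=\frac{T}{2N^2}\sum_bV_b^2\,\nu\big[\xi_b^2c_b\big].
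\end{equation}
By Girsanov's formula, $\log(d\mathbb{Q}/d\PP)$ equals $\log(\nu/\mu_\gamma)(\eta_0)$, plus the sum of $\log c_b(\eta_{t-})$ over all jumps, minus $\frac{N^2}{2}\int_0^T\sum_b(c_b(\eta_t)-1)\,dt$. Taking the expectation under $\mathbb{Q}$ gives
\begin{equation}\label{eq:path_entropy}
H\big(\mathbb{Q}\,\big|\,\PP\big)=H(\nu\,|\,\mu_\gamma)+\frac{TN^2}{2}\sum_b\nu\big[c_b\log c_b-c_b+1\big].
\end{equation}
Finally, restricting two probability measures $\mathbb{P},\mathbb{Q}$ to a partition $\{E,E^c\}$ does not increase their relative entropy. So if $\mathbb{Q}[E]>0$, then
\begin{equation}\label{eq:entropy_inequality}
\log\mathbb{P}[E]\geq-\frac{H(\mathbb{Q}\,|\,\mathbb{P})+\log2}{\mathbb{Q}[E]}.
\end{equation}

\end{document}
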